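# Sharp constants in the Haagerup–Schlichtkrull and Erdélyi–Magnus–Nevai inequalities for Jacobi polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the best constant in the Haagerup–Schlichtkrull inequality is 1, and that the inequality remains true with this constant after inserting the factor $(n+1)^{-1/12}$. We find the best constant in the Erdélyi–Magnus–Nevai inequality, in the form stated by Haagerup and Schlichtkrull. We also determine the weighted maximum of the orthonormal Jacobi polynomials, up to an absolute factor, for all degrees and all $\alpha,\beta\ge-\frac12$. The main tool is a sharp Bernstein inequality between the turning points.

## 1. Introduction

Let $n\ge0$ be an integer, let $\alpha,\beta\ge-\frac12$, and put
$$S=\alpha+\beta+1,\qquad N=2n+S.$$
Let $\hat P_n$ be the Jacobi polynomial orthonormal for the weight $(1-x)^\alpha(1+x)^\beta$, and set
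$$M=\max_{-1\le x\le1}(1-x)^{\alpha+\frac12}(1+x)^{\beta+\frac12}\hat P_n(x)^2 .$$
For $N>0$ define
$$g_n^{(\alpha,\beta)}(x)=\left(\frac{\Gamma(n+1)\Gamma(n+\alpha+\beta+1)}{\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}\right)^{1/2}\Big(\frac{1-x}2\Big)^{\alpha/2}\Big(\frac{1+x}2\Big)^{\beta/2}P_n^{(\alpha,\beta)}(x).$$
Then $\sup_x(1-x^2)^{1/2}g_n^{(\alpha,\beta)}(x)^2=2M/N$.

### Known results

Haagerup and Schlichtkrull [HS] proved that, for $\alpha,\beta\ge0$,
$$(1-x^2)^{1/4}|g_n^{(\alpha,\beta)}(x)|\le CN^{-1/4},\qquad C<12. \tag{1}$$
The optimal $C$ is recorded as unknown in [DL].

Erdélyi, Magnus and Nevai [EMN] conjectured an estimate which, in the normalization of [HS], reads
$$M\le C'^{\,2}(\alpha+\beta+2)^{1/2}. \tag{2}$$
Krasikov [K] proved $M<3\alpha^{1/3}(1+\alpha/n)^{1/6}$ for $n\ge6$ and $\alpha\ge\beta\ge(1+\sqrt2)/4$. He expected this order to be exact. In 2026 Bai and Li [BL] proved (2), and more strongly
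$$M\le C_*^2\max\{1,\;S^{1/3},\;S^{1/2}(n+1)^{-1/6}\},\qquad C_*=1.2\cdot10^5, \tag{3}$$
for all $n$ and all $\alpha,\beta\ge-\frac12$. They give lower bounds in special regimes, and do not claim that (3) has the right order throughout. The unweighted bound for $g_n^{(\alpha,\beta)}$ conjectured by Koornwinder, Kostenko and Teschl was proved by Li [Li]. It is complementary to the weighted bounds considered here.

Krasikov also studied
$$E=\sup_{-1<x<1}\Big(1-x^2-\frac{2\alpha^2(1+x)+2\beta^2(1-x)}{N^2}\Big)_+^{1/2}(1-x)^\alpha(1+x)^\beta\hat P_n(x)^2 .$$
He proved $E<3/\sqrt5$ for $n\ge1$ and $\alpha,\beta\ge0$, and conjectured that $E\to2/\pi$ as $n+\max(\alpha,\beta)\to\infty$ [K, Theorem 1 and Conjecture 1]. Bounds with the asymptotically correct constant $2/\pi$ were known for $|\alpha|,|\beta|\le\frac12$ [CGW], and for ultraspherical polynomials of even degree (see [K, §1]).

### New results

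**Theorem 1.** *For all $n\ge0$, $\alpha,\beta\ge0$ and $x\in[-1,1]$,*
$$(1-x^2)^{1/4}|g_n^{(\alpha,\beta)}(x)|\le(2n+\alpha+\beta+1)^{-1/4}\,(n+1)^{-1/12}.$$
*Equality holds at $n=\alpha=\beta=x=0$, so the best constant in (1) is $C=1$. The factor $(n+1)^{-1/12}$ cannot be replaced by any $o(n^{-1/12})$.*

By [HS, §2], the matrix coefficients of $\mathrm{SU}(2)$ therefore satisfy, in the notation used there,
$$|\sin2\theta|^{1/2}|m^l_{pq}(k_\phi t_\theta k_{-\psi})|\le(2l+1)^{-1/4}\big(l+1-\max(|p|,|q|)\big)^{-1/12}.$$

**Theorem 2.** *Put $\Phi=(1+S)^{1/3}\big(1+\frac S{n+1}\big)^{1/6}$. For all $n\ge0$ and $\alpha,\beta\ge-\frac12$,*
$$\frac1{10}\,\Phi\le M\le\frac2\pi\,\Phi .$$
*Equality holds on the right when $\alpha=\beta=-\frac12$ and $n\ge1$. Since $\Phi\le(1+S)^{1/2}$, the best constant in (2) is $C'=\sqrt{2/\pi}$.*

The quantity $\Phi$ lies between $1$ and $\sqrt2$ times the maximum in (3). So $C_*^2=1.44\cdot10^{10}$ may be replaced by $2\sqrt2/\pi<0.91$, and the order in (3) is exact for all $(n,\alpha,\beta)$. The constant $2/\pi$ is optimal for the normalizations in Theorem 2 and (2). We do not claim that $2\sqrt2/\pi$ is optimal in (3).

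**Theorem 3.** *Let $\alpha,\beta\ge-\frac12$ and $N>0$. Put $a=(\alpha^2-\frac14)_+^{1/2}$ and $b=(\beta^2-\frac14)_+^{1/2}$. Then for $-1<x<1$,*
$$\Big(1-x^2-\frac{2a^2(1+x)+2b^2(1-x)}{N^2}\Big)_+^{1/2}(1-x)^\alpha(1+x)^\beta\hat P_n(x)^2\le\frac2\pi .$$
*In particular $E\le2/\pi$. Moreover $E\to2/\pi$ as $n\to\infty$, uniformly in $\alpha,\beta\ge-\frac12$.*

For $\alpha=\beta=0$ this is the sharp Bernstein inequality of Antonov and Kholshevnikov. The last assertion proves Krasikov's conjecture on $E$ whenever $n\to\infty$. Some such restriction is needed: for $n=0$ and $\alpha=\beta\to\infty$, the supremum is attained at $x=0$ and $E\to\pi^{-1/2}$.

**Method and credit.** Theorem 3 is modelled on the bound $\sqrt{x^2-\nu^2}\,(J_\nu^2+Y_\nu^2)\le2/\pi$, which follows from Nicholson's integral [W, §13.74]. Nicholson-type integrals for Jacobi functions go back to Durand [D]. We need one with an elementary positive kernel. We prove it directly and claim no priority for the identity itself. The plan of combining a pointwise envelope with a localization of the maximum is Krasikov's [K].

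**Notation.** Write $x=\cos2\phi$ with $0<\phi<\pi/2$, and put $p=\sin^2\phi$, $q=\cos^2\phi$. Let
$$u(\phi)=(1-x)^{\frac\alpha2+\frac14}(1+x)^{\frac\beta2+\frac14}\hat P_n(x).$$
For $N>0$ this equals $\sqrt N(pq)^{1/4}g_n^{(\alpha,\beta)}(x)$. We have $M=\sup u^2$ and $\int_0^{\pi/2}u^2\,d\phi=\frac12$. By [Sz, (4.24.2)],
$$u''+Qu=0,\qquad Q=N^2-\frac{\alpha^2-\frac14}p-\frac{\beta^2-\frac14}q. \tag{4}$$
With $a,b$ as in Theorem 3, put
$$V=\frac{a^2}p+\frac{b^2}q,\qquad K=N^2-V\le Q,\qquad W=\frac{2N}\pi .$$

## 2. A Nicholson-type formula

In this section and in Proposition 5, $N$ is a free real parameter. Call $(N,\alpha,\beta)$ *admissible* if $N>0$, $\alpha,\beta\ge-\frac12$ and $N+1>|\alpha|+|\beta|$. Every *Jacobi triple*, meaning one with $N=2n+S>0$, is admissible.

For $X,Y>0$ with $X+Y\ge1$, define
$$I(X,Y)=\iint_{\mathbb R^2}\frac{e^{-N\omega+\alpha s+\beta t}}{\sinh\omega}\,ds\,dt,\qquad \cosh\omega=X\cosh s+Y\cosh t,\quad\omega\ge0,$$
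and put
$$H(\phi)=\frac N{\pi^2}\sqrt{pq}\;I(p,q).$$

**Proposition 4.** *For an admissible triple, equation (4) has a complex solution $U$ with $|U|^2=H$ and $\operatorname{Im}(\overline UU')=W$. For a Jacobi triple, $\operatorname{Im}U=u$.*

*Proof.* Put $k=\frac{N+1}2$, $\lambda=\frac{\alpha+\beta}2$ and $\mu=\frac{\beta-\alpha}2$, so that $k>|\lambda|,|\mu|$. Write $\mathbf F(A,B;C;z)={}_2F_1(A,B;C;z)/\Gamma(C)$, and set
$$\gamma=\Gamma(k+\lambda)\Gamma(k-\lambda)\Gamma(k+\mu)\Gamma(k-\mu),$$
$$f(r)=(\tanh r)^{-\alpha}(\cosh r)^{-2k}\,\mathbf F(k-\lambda,k+\mu;2k;\cosh^{-2}r).$$

*Step 1: a product formula.* We show that for $r_1,r_2>0$,
$$I(\sinh r_1\sinh r_2,\ \cosh r_1\cosh r_2)=\gamma f(r_1)f(r_2). \tag{5}$$
Let
$$\mathbf e(y)=\begin{pmatrix}e^{y/2}\\e^{-y/2}\end{pmatrix},\qquad G_j=\begin{pmatrix}\cosh r_j&\sinh r_j\\ \sinh r_j&\cosh r_j\end{pmatrix},\qquad A_\xi=\begin{pmatrix}e^{\xi/2}&0\\0&e^{-\xi/2}\end{pmatrix}.$$
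Define $\ell_j$ and $T_j$ by $G_j\mathbf e(y)=e^{\ell_j(y)}\mathbf e(T_j(y))$. Direct computation gives $\ell_j>0$ and $T_j'=e^{-2\ell_j}$. Substitute
$$t+s=y_2-T_1(y_1),\qquad t-s=y_1-T_2(y_2).$$
Given $(s,t)$, these equations say that $\mathbf e(y_1)$ is an eigenvector of $A_{t-s}G_2A_{t+s}G_1$ and that $y_2=T_1(y_1)+t+s$. This matrix has positive entries, so it has exactly one positive eigendirection. Hence $(y_1,y_2)\mapsto(s,t)$ is a bijection of $\mathbb R^2$.

The corresponding eigenvalue is $e^{\ell_1(y_1)+\ell_2(y_2)}$. The matrix has determinant $1$, and half its trace is
$$\sinh r_1\sinh r_2\cosh s+\cosh r_1\cosh r_2\cosh t=\cosh\omega.$$
Therefore $\omega=\ell_1(y_1)+\ell_2(y_2)$, and
$$ds\,dt=\tfrac12(1-T_1'T_2')\,dy_1dy_2=e^{-\omega}\sinh\omega\;dy_1dy_2 .$$
Since $\alpha s+\beta t=\lambda(t+s)+\mu(t-s)$, the integral factors:
$$I=\int_{\mathbb R}e^{-2k\ell_1(y)+\mu y-\lambda T_1(y)}dy\cdot\int_{\mathbb R}e^{-2k\ell_2(y)+\lambda y-\mu T_2(y)}dy .$$
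The substitution $e^y=\frac{1-v}v\coth r_1$ turns the first factor into
$$(\tanh r_1)^{\lambda-\mu}(\cosh r_1)^{-2k}\int_0^1v^{k-\mu-1}(1-v)^{k+\mu-1}\Big(1-\frac v{\cosh^2r_1}\Big)^{-k-\lambda}dv .$$
By Euler's integral and Euler's transformation [DLMF, 15.6.1, 15.8.1], this equals $\Gamma(k-\mu)\Gamma(k+\mu)f(r_1)$. Interchanging $\lambda$ and $\mu$ in the last display shows that the second factor is $\Gamma(k-\lambda)\Gamma(k+\lambda)f(r_2)$. This proves (5).

*Step 2: continuation.* The function $f$ is holomorphic for $\operatorname{Re}r>0$, $|\operatorname{Im}r|<\pi/2$. The function $I$ is holomorphic where $\operatorname{Re}X>0$, $\operatorname{Re}Y>0$ and $\operatorname{Re}(X+Y)>1$. Indeed, there its integrand is holomorphic and locally uniformly $O\big((\cosh s+\cosh t)^{-N-1}e^{\alpha s+\beta t}\big)$, which is integrable.

Fix $\rho>0$ and take $r_{1,2}=\rho\pm\zeta$ in (5). Then $X=\sinh^2\rho-\sinh^2\zeta$ and $Y=\sinh^2\rho+\cosh^2\zeta$. Continuing from $\zeta=0$ along the imaginary axis gives
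$$I(p+\sinh^2\rho,\ q+\sinh^2\rho)=\gamma|f(\rho-i\phi)|^2 .$$
Let $\rho\downarrow0$. By monotone convergence, $H=|U|^2$, where
$$U(\phi)=\frac{\sqrt{N\gamma}}\pi(pq)^{1/4}(\tan\phi)^{-\alpha}q^{-k}\,\mathbf F(k-\lambda,k+\mu;2k;q^{-1}+i0).$$
As a function of $q$, $(pq)^{-1/4}U$ solves Riemann's equation with exponents $\pm\beta/2$ at $0$, $\pm\alpha/2$ at $1$, and $(1\pm N)/2$ at $\infty$. This is equivalent to equation (4) for $U$.

*Step 3: normalization.* For $z>1$ and real parameters, [DLMF, 15.2.3] gives
$$\operatorname{Im}\mathbf F(A,B;C;z+i0)=\frac{\pi(z-1)^{C-A-B}}{\Gamma(A)\Gamma(B)}\,\mathbf F(C-A,C-B;C-A-B+1;1-z).$$
Here $C-A-B=\alpha$. Hence, as $\phi\to0$,
$$\operatorname{Im}U=\frac{\sqrt N\,\kappa}{\Gamma(\alpha+1)}\phi^{\alpha+\frac12}\big(1+O(\phi^2)\big),\qquad\kappa=\Big(\frac{\Gamma(k+\lambda)\Gamma(k-\mu)}{\Gamma(k-\lambda)\Gamma(k+\mu)}\Big)^{1/2}. \tag{6}$$
If $\alpha>0$, Gauss's evaluation of $\mathbf F$ at $1$ gives $\operatorname{Re}U\sim\frac{\sqrt N\,\Gamma(\alpha)}{\pi\kappa}\phi^{\frac12-\alpha}$. The constant Wronskian $\operatorname{Im}(\overline UU')$ is $2\alpha$ times the product of the two leading coefficients, which is $2N/\pi$. The Wronskian is real-analytic in $\alpha$ on $|\alpha|<N+1-|\beta|$, so the same value holds for $\alpha\le0$.

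For a Jacobi triple,
$$\kappa^2=\frac{\Gamma(n+\alpha+\beta+1)\Gamma(n+\alpha+1)}{\Gamma(n+1)\Gamma(n+\beta+1)}.$$
Since $P_n^{(\alpha,\beta)}(1)=\binom{n+\alpha}n$, the function $u$ also has the expansion (6). So $u-\operatorname{Im}U$ is a solution of (4) of size $O(\phi^{\alpha+5/2})$. This exponent exceeds both indicial exponents $\frac12\pm\alpha$, so the difference vanishes. ∎

## 3. The sharp envelope

**Proposition 5.** *For every admissible triple, $H\sqrt{K_+}\le W$ on $(0,\pi/2)$.*

*Proof.* In $I(p,q)$ substitute $\xi=\sin\phi\,\sinh\frac s2$ and $\eta=\cos\phi\,\sinh\frac t2$. Then $\sinh^2\frac\omega2=\xi^2+\eta^2$, so $\omega$ no longer depends on $\phi$. We obtain
$$H(\phi)=\frac{16N}{\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{e^{-N\omega}}{\sinh\omega}\,\Lambda_\alpha\Big(\frac\xi{\sin\phi}\Big)\Lambda_\beta\Big(\frac\eta{\cos\phi}\Big)\,d\xi\,d\eta,\qquad\Lambda_\alpha(\sinh y)=\frac{\cosh2\alpha y}{\cosh y}. \tag{7}$$

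Suppose first that $\alpha,\beta\ge\frac12$. Let $\chi(y)=y\tanh y$. For $y\ge0$ we have $\cosh y\ge1+y^2/2\ge\sqrt2\,y$, and therefore
$$(y\chi'(y))'=\tanh y\,\Big(1-\frac{2y^2}{\cosh^2y}\Big)+\frac{3y}{\cosh^2y}\ge0 .$$
Since $2\alpha\ge1$, it follows that $\chi(2\alpha y)-\chi(y)$ is nonnegative and nondecreasing in $y$.

Fix $\xi>0$ and let $\sinh y=\xi/\sin\phi$, so that $y$ decreases in $\phi$. Then
$$-\frac d{d\phi}\log\Lambda_\alpha\Big(\frac\xi{\sin\phi}\Big)=\frac{\cos\phi}\xi\cdot\frac{\sinh y\tanh y}y\cdot\big(\chi(2\alpha y)-\chi(y)\big).$$
All three factors are nonnegative and nonincreasing in $\phi$. So $\Lambda_\alpha(\xi/\sin\phi)$ is log-convex in $\phi$, and by reflection so is $\Lambda_\beta(\eta/\cos\phi)$. By (7) and Hölder's inequality $H$ is log-convex. Hence $R=\sqrt H$ is convex.

By Proposition 4, $U=Re^{i\vartheta}$ with $R^2\vartheta'=W$. Substituting in (4) gives Ermakov's equation $R''+QR=W^2R^{-3}$. Thus
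$$W^2/H^2=Q+R''/R\ge Q=K .$$

In general, put $\alpha^*=\max(\alpha,\frac12)$ and $\beta^*=\max(\beta,\frac12)$. We may assume that $K>0$ somewhere. Since $V\ge(a+b)^2$, this gives $N>a+b\ge\alpha^*+\beta^*-1$. So $(N,\alpha^*,\beta^*)$ is admissible. Passing to this triple leaves $K$ and $W$ unchanged, and by (7) it does not decrease $H$. The first case now applies. ∎

From now on $N=2n+S$. By Proposition 4, $u^2\le H$, so
$$u^2\sqrt{K_+}\le W. \tag{8}$$

The Wronskian gives a bound in the other direction. At a zero $\phi_0\in(0,\pi/2)$ of $u$ we have $u'(\phi_0)^2=W^2/H(\phi_0)$. Let $\phi_1$ be the nearest critical point of $u$ on one side of $\phi_0$, and suppose $Q\le Q^*$ between these points. There $u^2$ is monotone, so integrating $(u'^2)'=-Q\,(u^2)'$ gives $Q^*>0$ and
$$Q^*u(\phi_1)^2\ge u'(\phi_0)^2\ge W\sqrt{K(\phi_0)_+}. \tag{9}$$

**Proof of Theorem 3.** The displayed inequality is (8). Put $K_0=N^2-\alpha^2/p-\beta^2/q\le K$. Then $E=N^{-1}\sup u^2\sqrt{(K_0)_+}\le2/\pi$.

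Now let $n\ge1$. The function $K_0$ is concave, with supremum
$$D_0=N^2-(|\alpha|+|\beta|)^2\ge(2n-1)N.$$
Put $\tau_\pm=\arcsin\frac{|\alpha|\pm|\beta|}N$. Then $K_0>0$ exactly when $\tau_++\tau_-<2\phi<\pi-\tau_++\tau_-$. This interval in $\phi$ has length $\frac\pi2-\tau_+\ge\cos\tau_+=\sqrt{D_0}/N$.

Fix $0<\varepsilon<1$. By concavity, $K_0\ge(1-\varepsilon)D_0$ on an interval of length $\varepsilon\sqrt{D_0}/N$. Let $J$ be its middle third and let $L$ be the length of $J$. Then $L\sqrt{D_0}\ge\varepsilon(2n-1)/3$, and $Q-K_0=\sin^{-2}2\phi\le L^{-2}$ on $J$. So for $n\ge n_0(\varepsilon)$,
$$(1-\varepsilon)D_0\le K_0\le K\le Q\le(1+\varepsilon)D_0\quad\text{on }J,$$
and by Sturm comparison $J$ contains two zeros of $u$. Applying (9) between them gives $E\ge\frac2\pi\cdot\frac{1-\varepsilon}{1+\varepsilon}$. ∎

## 4. The upper bounds

By reflection we assume from now on that $\alpha\le\beta$, so $a\le b$. Put $\sigma=a+b$. The function $V$ is convex, and
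$$V-\sigma^2=pq\Big(\frac bq-\frac ap\Big)^2,\qquad V'=2\sqrt{pq}\Big(\frac{b^2}{q^2}-\frac{a^2}{p^2}\Big),\qquad V'^2=4(V-\sigma^2)\Big(\frac ap+\frac bq\Big)^2. \tag{10}$$

We need the following inequality, for $c>0$ and real $v\in C^1[0,\infty)$ with bounded support:
$$\int_0^\infty(v'^2+csv^2)\,ds\ge c^{2/3}\int_0^\infty v^2\,ds. \tag{11}$$
By scaling take $c=1$. The largest zeros of the Airy function $\mathrm{Ai}$ and of $\mathrm{Ai}'$ are $-2.338\ldots$ and $-1.018\ldots$ [DLMF, §9.9]. So $h(s)=\mathrm{Ai}'(s-1)/\mathrm{Ai}(s-1)$ is smooth on $[0,\infty)$, with $h(0)<0$ and $h'+h^2=s-1$. Integration by parts proves (11):
$$\int_0^\infty\big(v'^2+(s-1)v^2\big)\,ds=\int_0^\infty(v'-hv)^2\,ds-h(0)v(0)^2\ge0 .$$

**Lemma 6.** *Let $\beta>\frac12$. Suppose $w,t\in(0,1)$ satisfy $\sigma\le(1-w)N$ and*
$$b^2w^2t^3\Big(1+\frac1{4N^2w^2t}\Big)^3\le4(1-wt)^2(2-w-t). \tag{12}$$
*Then $M\le\frac2\pi(wt)^{-1/2}$.*

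*Proof.* Put $z=wt$ and $d=1-\sigma^2/N^2\ge w(2-w)$. Then
$$d-z\ge w(2-w-t)\ge w(1-z)>0 .$$
Suppose $M>\frac2\pi z^{-1/2}$, and let $u^2$ attain its maximum at $\phi_0\in[0,\pi/2]$. We have $u(\pi/2)=0$. Also $u(0)=0$ unless $\alpha=-\frac12$, and in that case (8) gives $u(0)^2\le\frac2\pi d^{-1/2}<M$. So $\phi_0$ is interior and $u'(\phi_0)=0$.

By (8), $K(\phi_0)<zN^2$, that is, $V(\phi_0)>(1-z)N^2$. Put $c=|V'(\phi_0)|$. Since $a/p+b/q\ge V/b$, (10) gives
$$c^2>4N^6b^{-2}(1-z)^2\,w(2-w-t). \tag{13}$$

Let $J=(\phi_0,\pi/2)$ if $V'(\phi_0)>0$, and $J=(0,\phi_0)$ otherwise. We claim that
$$Q(\phi)\le Q(\phi_0)-c|\phi-\phi_0|\ \text{ on }J,\qquad Q(\phi_0)<zN^2+\frac1{4w}. \tag{14}$$
If $a>0$, then $Q=K$ is concave and both claims are clear. If $a=0$, then $V'>0$, and $Q-K=(\frac14-\alpha^2)/p$ is nonincreasing. This gives the first claim. Also $q(\phi_0)=b^2/V(\phi_0)<\frac{1-d}{1-z}$, so $p(\phi_0)>\frac{d-z}{1-z}\ge w$. This gives the second.

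At the other endpoint of $J$, the function $u$ vanishes to an order greater than $1$. So integration by parts gives $\int_J(u'^2-Qu^2)=0$. Apply (11) to $u|_J$, extended by zero, with $s=|\phi-\phi_0|$. Together with (14) this yields $c^{2/3}\le Q(\phi_0)$. Hence
$$c^2<N^6w^3t^3\Big(1+\frac1{4N^2w^2t}\Big)^3 .$$
This and (13) contradict (12). ∎

**Proof of the inequality in Theorem 1.** The case $n=0$ is [HS, Lemma 4.3], which states that $0\le(1-x^2)^{1/4}g_0^{(\alpha,\beta)}(x)\le(\alpha+\beta+1)^{-1/4}$ for $\alpha,\beta\ge0$.

Let $n\ge1$, and put
$$m=2n+1,\qquad w=\frac mN\le1,\qquad t=\frac{5(n+1)^{1/3}}{3m}\le\frac59\,2^{1/3}<0.7 .$$
It suffices to prove $M\le\frac2\pi(wt)^{-1/2}$, because
$$\frac2\pi(wt)^{-1/2}=\frac2\pi\sqrt{\frac35}\;N^{1/2}(n+1)^{-1/6}<\frac12N^{1/2}(n+1)^{-1/6}.$$
If $\beta\le\frac12$, then $K=N^2$ and (8) gives $M\le2/\pi$, which is enough.

If $\beta>\frac12$, put $\delta=1-w\in(0,1)$. Then $b\le\sigma\le\alpha+\beta=\delta N$, so $bw\le\delta m$. Moreover
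$$m^2t^3=\frac{125}{27}\cdot\frac{n+1}{2n+1}\le\frac{250}{81},\qquad4N^2w^2t=\frac{20}3m(n+1)^{1/3}>25 .$$
So the left side of (12) is at most $\frac{250}{81}(1.04)^3\delta^2<3.5\,\delta^2$. The right side is at least
$$4(0.3+0.7\delta)^2(0.3+\delta)\ge4\cdot0.84\,\delta\cdot1.3\,\delta>4.3\,\delta^2 .$$
Lemma 6 applies. ∎

**Proof of the upper bound in Theorem 2 for $n\ge1$.** If $\beta\le\frac12$, then $M\le2/\pi\le\frac2\pi\Phi$ by (8). For $\alpha=\beta=-\frac12$ we have $u=\sqrt{2/\pi}\cos2n\phi$ and $\Phi=1$, so equality holds.

Let $\beta>\frac12$, so that $S>1$. Put
$$y=\frac1{1+S}<\frac12,\qquad w=\frac{n+1}{n+1+S}>y,\qquad t=(y/w)^{2/3}<1 .$$
Then $z=wt$ equals $\Phi^{-2}$, and $y\le z\le y^{2/3}$. Since $N\ge n+1+S$, we have $\sigma\le S\le(1-w)N$ and
$$4N^2w^2t=4(Nw)(Nz)\ge4\cdot2\cdot1=8 .$$
Also $b^2=(\beta+\frac12)(\beta-\frac12)\le S(S-1)$, so
$$b^2w^2t^3=b^2y^2\le(1-y)(1-2y)\le(1-y)^3 .$$
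Thus the left side of (12) is at most $(9/8)^3(1-y)^3<1.43(1-y)^3$.

The right side is at least $4(1-z)^3\ge4(1-y^{2/3})^3$. By concavity of $y^{2/3}$, the ratio $(1-y^{2/3})/(1-y)$ decreases in $y$, and at $y=\frac12$ it exceeds $0.74$. So the right side exceeds $1.62(1-y)^3$. Lemma 6 gives $M\le\frac2\pi\Phi$. ∎

**Degree zero.** Here $\Phi=(1+S)^{1/2}$ and $u^2=p^{\alpha+1/2}q^{\beta+1/2}/B(\alpha+1,\beta+1)$. Maximizing, with $0^0=1$, gives
$$M=\Gamma(S+1)\,e^SS^{-S}\,G(\alpha+\tfrac12)\,G(\beta+\tfrac12),\qquad G(r)=\frac{r^re^{-r}}{\Gamma(r+\frac12)} .$$
As in [HS, Lemma 4.2],
$$(\log G)''(r)=\sum_{j\ge0}\Big(\frac1{(r+j)(r+j+1)}-\frac1{(r+j+\frac12)^2}\Big)>0 .$$
So for fixed $S$, $M$ is largest when $\alpha=-\frac12$. By log-convexity of $\Gamma$,
$$M\le\frac{\Gamma(S+1)}{\sqrt\pi\,\Gamma(S+\frac12)}\le\Big(\frac{S+\frac12}\pi\Big)^{1/2}<\frac2\pi\Phi .$$
This completes the upper bound in Theorem 2.

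Since $\log G$ is convex and $G(r)\to(2\pi)^{-1/2}$ as $r\to\infty$, we also have $G\ge(2\pi)^{-1/2}$. Stirling's bound $\Gamma(S+1)\ge\sqrt{2\pi S}\,S^Se^{-S}$ then gives
$$M\ge\sqrt{S/(2\pi)}\qquad(n=0). \tag{15}$$

## 5. The lower bound

Since $\int_0^{\pi/2}u^2=\frac12$, we always have $M\ge1/\pi$. If $S\le9$, then $\Phi\le\sqrt{10}<10/\pi$, and we are done. If $S>9$ and $n=0$, the bound follows from (15).

So assume $S>9$ and $n\ge1$. Then $\beta>4$. Put
$$D=\sup K=N^2-\sigma^2>0,\qquad\Theta=\big(32\pi^2DN^4/b^2\big)^{1/3}.$$

*Step 1: $u$ has a zero $\phi_0\in(0,\pi/2)$ with $K(\phi_0)\le\Theta$.* If $\Theta\ge D$, any zero will do. Otherwise choose $\phi_1<\phi_2$ on the decreasing branch of $K$ with $K(\phi_1)=\Theta$ and $K(\phi_2)=0$. Put $L=\phi_2-\phi_1$.

At $\phi_2$ we have $a/p\le b/q\le N^2/b$, so (10) gives
$$K'(\phi_2)^2\le16DN^4/b^2=\Theta^3/(2\pi^2).$$
By concavity $L\ge\Theta/|K'(\phi_2)|$, so $\Theta L^2\ge2\pi^2$. Concavity also gives $Q\ge K\ge\Theta(\phi_2-\phi)/L$ on $[\phi_1,\phi_2]$. For $v=\sin(\pi(\phi-\phi_1)/L)$ we obtain
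$$\int_{\phi_1}^{\phi_2}(v'^2-Qv^2)\le\frac{\pi^2}{2L}-\frac{\Theta L}4\le0 .$$
If $u$ had no zero in $[\phi_1,\phi_2]$, this integral would equal $\int u^2\big((v/u)'\big)^2>0$. This proves Step 1.

*Step 2: $M\ge\frac56W\Theta^{-1/2}$.* Suppose $a>0$. Then $Q=K$ is concave, so $Q\le Q(\phi_0)$ on at least one side of $\phi_0$. Since $u$ vanishes at both endpoints, it has a critical point on that side. By (9),
$$M\ge WK(\phi_0)^{-1/2}\ge W\Theta^{-1/2}.$$

Suppose $a=0$. Then $K$ and $Q$ are decreasing, so we may take $\phi_0$ to be the largest zero of $u$ in $(0,\pi/2)$. By interlacing, $p(\phi_0)\ge\frac{\alpha+1}{S+1}$, which is the value of $p$ at the zero of $P_1^{(\alpha,\beta)}$. Since $\frac14-\alpha^2\le\frac{\alpha+1}3$,
$$Q(\phi_0)-K(\phi_0)\le\frac{S+1}3 .$$

Next, $V'\ge0$ and $V''\ge2b^2$ give $Q(\phi_0+s)\le Q(\phi_0)-b^2s^2$ for $0\le s<\pi/2-\phi_0$. We also have $\int_{\phi_0}^{\pi/2}(u'^2-Qu^2)=0$. The lowest Dirichlet eigenvalue of $-d^2/ds^2+b^2s^2$ on $(0,\infty)$ is $3b$. Hence
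$$Q(\phi_0)\ge3b\ge3(\beta-\tfrac12)\ge3(S-2)\ge2(S+1).$$
It follows that $K(\phi_0)\ge\frac56Q(\phi_0)>0$. Applying (9) to the right of $\phi_0$ gives
$$M\ge\frac{W\sqrt{K(\phi_0)}}{Q(\phi_0)}\ge\frac56\,W\Theta^{-1/2}.$$

*Step 3: conclusion.* Since $\beta\ge(S-1)/2$, we have $b^2\ge S(S-2)/4\ge0.63(1+S)^2/4$. Since $\sigma\ge S-2$, we have $D\le2N(N-\sigma)\le4N(n+1)$. Using $N\ge n+1+S$,
$$\frac{N^6}{\Theta^3}=\frac{b^2N^2}{32\pi^2D}\ge\frac{0.63}{512\pi^2}(1+S)^2\frac N{n+1}\ge\Big(\frac\Phi{4.5}\Big)^6 .$$
Therefore
$$M\ge\frac5{3\pi}\cdot\frac\Phi{4.5}>\frac\Phi{10}.$$
This completes the proof of Theorem 2. ∎

Finally, for fixed $n$ we have $N^{-1/2}\Phi\to(n+1)^{-1/6}$ as $S\to\infty$. So Theorem 2 gives, for every $n$,
$$\sup_{\alpha,\beta\ge0}\ \max_x\ N^{1/4}(1-x^2)^{1/4}|g_n^{(\alpha,\beta)}(x)|\ge5^{-1/2}(n+1)^{-1/12}.$$
This proves the last assertion of Theorem 1. ∎
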